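\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Prf}[2]{\par\medskip\noindent\refstepcounter{Thm}\label{#2:prf}%
\textbf{Proof \theThm\ for #1~\ref{#2}.} }{\qed\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pa}{\mathrm{Pa}}
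\newcommand{\non}{\mathrm{non}(\mathcal{N})}
\newcommand{\cov}{\mathrm{cov}(\mathcal{N})}
\newcommand{\add}{\mathrm{add}(\mathcal{N})}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\sm}{\setminus}
\newcommand{\ins}{\subseteq}

\begin{document}

\title{Conditioning in Quasi-Universal Spaces\\[2mm]
\large The Global Markov Property Beyond Standard Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forr\'e proved a global Markov property for causal Bayesian networks over quasi-universal spaces, assuming that every output variable takes values in a standard space. We show that it suffices for the \emph{conditioning} variables to be standard. All other variables may live in arbitrary spaces, function spaces included. If the network has no inputs, or is given by structural equations, countably separated conditioning variables suffice. We also give necessary and sufficient conditions on the conditioning spaces. Some hypothesis is unavoidable: two fair bits can be d-separated by function-valued variables and yet determine each other given those variables.

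We further answer Forr\'e's questions on disintegration and exchangeability. The conditional de Finetti theorem holds for all countably separated spaces, and it fails for random sets. The disintegration theorem does not extend to countably separated spaces. Whether it extends to those that come from measurable spaces is independent of ZFC.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation}

The \emph{global Markov property} says that d-separation in the graph of a Bayesian network implies conditional independence of its variables. It is known for distributions with densities \cite{LDLL90}, for standard Borel outputs with arbitrary non-stochastic inputs \cite{For21b}, and in every Markov category with conditionals \cite{FK23}.

Quasi-Borel spaces \cite{HKSY17} and Forr\'e's \emph{quasi-universal spaces} \cite{For21a} were designed so that functions and Markov kernels can be values of variables. The main application in \cite{For21a} is a global Markov property in this setting. It allows arbitrary input spaces, but all output spaces must be \emph{standard}. So it does not cover general random functions, for example the response function in the potential outcome model of \cite{For21a} Section 8.4. The theorem of \cite{FK23} cannot fill this gap, because conditionals need not exist on function spaces. For quasi-Borel spaces this was shown in \cite{SSSW21}, see also \cite{FGH23}.

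The standardness assumption comes from the disintegration theorem of \cite{For21a}: a Markov kernel from $\Z$ to $\X\times\Y$ can be conditioned on its $\Y$-component if $\Y$ is countably separated and $\X$ or $\Z$ is standard. Sections 7.6 and 7.9 of that paper leave three questions open.
\begin{enumerate}[label=(Q\arabic*)]
\item Can ``standard'' be weakened to ``countably separated'' in the disintegration theorem?
\item Can it be so weakened in the conditional de Finetti theorem?
\item Can $\Y$ be arbitrary if $\X$ is standard and $\Z$ is discrete?
\end{enumerate}
We answer all three and determine what the global Markov property requires of the conditioning spaces.

\subsection{Contributions}

\noindent\textbf{The global Markov property.}
Our main result is Theorem~\ref{thm:gmp}. It shows that d-separation given a set of nodes $C$ implies conditional independence in each of the following cases, with no hypothesis on any space outside $C$:
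\begin{enumerate}
\item the spaces of the nodes in $C$ are standard;
\item the mechanisms are structural equations and the output spaces in $C$ are countably separated;
\item there are no inputs and the spaces in $C$ are countably separated.
\end{enumerate}
Case 2 contains the theorem of \cite{For21a}. Theorem~\ref{thm:exact} replaces the hypotheses on the spaces in cases 1 and 3 by necessary and sufficient ones. Instead of using separoid rules, we split the graph as in \cite{LDLL90} and then run a filter that only conditions on variables in $C$. A precedent is \cite{HLP14}, where d-separation is proved sound for discrete observed variables without conditioning on latent nodes.

\medskip
\noindent\textbf{Why a hypothesis remains.}
One would like to drop all hypotheses, perhaps by weakening the notion of conditional independence. Theorem~\ref{thm:unsound} gives a network with six nodes in which two fair bits are d-separated by $C$, their joint conditional distribution given the variables in $C$ \emph{exists}, and under it each bit determines the other. The example uses the \emph{privacy equation}, which \cite{SSSW21} established for quasi-Borel spaces. We prove it for quasi-universal spaces by a different argument.

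\medskip
\noindent\textbf{Disintegration.}
The answer to (Q1) is no, in ZFC, see Theorem~\ref{thm:zfc}. Posteriors on function spaces cannot be chosen quasi-measurably in the joint law either, see Theorem~\ref{thm:tree}. For spaces that come from measurable spaces, (Q1) is independent of ZFC, see Theorem~\ref{thm:indep}. The answer to (Q3) is no as well, as \cite{BD75,SSSW21} would suggest. Theorem~\ref{thm:regular} identifies exactly which spaces with measurable diagonal can be conditioned on.

\medskip
\noindent\textbf{Exchangeability.}
The answer to (Q2) is yes, for arbitrary parameter spaces, see Theorem~\ref{thm:definetti}. Without any hypothesis the theorem is false, see Theorem~\ref{thm:nodefinetti}. The same example applies to the weak de Finetti theorem for quasi-Borel spaces, \cite{HKSY17} Thm.\ 29, which gives an identity on the product $\sigma$-algebra. It shows that this identity does not extend to all events of the product space, even for two factors.

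\medskip
\noindent\textbf{Structure of this paper.}
Section~\ref{sec:qus} fixes notation and states the results we quote. Sections~\ref{sec:disint}, \ref{sec:exch} and \ref{sec:causal} treat disintegration, exchangeability and causal models. The proofs are in the appendix. Those of Theorems~\ref{thm:gmp} and \ref{thm:exact} do not depend on the set theory or on the counterexamples.

\section{Quasi-Universal Spaces}
\label{sec:qus}

\subsection{Spaces and Markov Kernels}

We recall the setting of \cite{For21a}. The sample space is $\Omega=[0,1]$ with its universally measurable sets. Any other uncountable Polish space gives an isomorphic theory. Lebesgue measure is denoted by $\lambda$. For $D\ins\X\times\Y$ we write $D_x\ins\Y$ and $D^y\ins\X$ for the sections.

\begin{Def}[Spaces]
A \emph{quasi-universal space}, or just \emph{space}, is a set $\X$ with a set $\X^\Omega$ of \emph{admissible} maps $\Omega\to\X$ that contains the constants and is closed under precomposition with universally measurable maps $\Omega\to\Omega$. We only consider non-empty spaces. A map is \emph{quasi-measurable} if composing with it preserves admissibility. The $\sigma$-algebra $\B_\X$ of \emph{events} consists of the sets whose preimages under all admissible maps are universally measurable. A space is called:
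\begin{enumerate}
\item \emph{standard} if it is a retract of $\Omega$;
\item \emph{countably separated} if countably many events separate its points;
\item \emph{quasi-separated} if its diagonal is an event of $\X\times\X$;
\item \emph{sturdy} if every measurable map $\Omega\to(\X,\B_\X)$ is admissible;
\item \emph{patchable} if admissible maps can be glued along countable measurable partitions of $\Omega$.
\end{enumerate}
\end{Def}

A map into a product is admissible if its components are, and a map into a subspace is admissible if it is so as a map into the ambient space. The function space $\Y^\X$ consists of the quasi-measurable maps, and $\Omega\to\Y^\X$ is admissible if the associated map $\Omega\times\X\to\Y$ is quasi-measurable. With $\two=\{0,1\}$, we identify $\two^\X$ with the set of events of $\X$. The sturdy spaces are those obtained from a measurable space by admitting all measurable maps. Subsets of Polish spaces carry this structure unless stated otherwise.

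\begin{Def}[Markov kernels]
The space $\Pm(\X)$ consists of the laws $\alpha_*\lambda$ on $\B_\X$, for $\alpha\in\X^\Omega$. Its admissible maps are the maps $\omega\mapsto f(\omega,\cdot)_*\lambda$ with $f:\Omega\times\Omega\to\X$ quasi-measurable. A \emph{Markov kernel} is an element $K\in\Pm(\X)^\Z$. We call it \emph{structural} if
\[ K(z)=f(z,\cdot)_*\lambda \qquad\text{for some quasi-measurable } f:\Z\times\Omega\to\X. \]
The product of $Q\in\Pm(\X)^{\Y\times\Z}$ and $K'\in\Pm(\Y)^\Z$ is
\[ (Q\otimes K')(D|z):=\int Q(D^y|y,z)\,K'(dy|z),\qquad D\in\B_{\X\times\Y}. \]
We call $Q$ a \emph{conditional} of $K\in\Pm(\X\times\Y)^\Z$ if $K=Q\otimes K'$, where $K'$ is the $\Y$-marginal of $K$. If every such $K$ has a conditional, $(\X,\Y,\Z)$ is a \emph{disintegration triple}.
\end{Def}

Products of structural kernels are structural, since one uniform variable can be split into two independent ones.

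\begin{Thm}[See \cite{For21a} Sections 3, 5 and 7]\leavevmode
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\Pm$ is a strong, affine, commutative monad, and $\alpha_*p\in\Pm(\X)$ for every $\alpha\in\X^\Omega$ and every probability measure $p$ on $\Omega$. In particular, products and parametrized push-forwards of kernels are kernels, and Fubini's theorem holds for all events of a product. For $K\in\Pm(\X)^\Z$ and $D\in\B_{\X\times\Z}$ the map $z\mapsto K(D^z|z)$ is measurable.
\item Polish spaces are standard, and standard spaces are sturdy and countably separated. Countable products preserve standardness and countable separatedness. For Polish $\X$, $\Pm(\X)$ is the usual Polish space of probability measures.
\item $\X$ is countably separated if and only if there is an injective quasi-measurable map $\iota$ from $\X$ to a Polish space, which can be taken to be $[0,1]$. For every such $\iota$, the map $\iota_*$ is injective on $\Pm(\X)$.
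\item Every $K\in\Pm(\X)^\Z$ is structural if $\X$ or $\Z$ is standard.
\item $(\X,\Y,\Z)$ is a disintegration triple if $\Y$ is countably separated and $\X$ or $\Z$ is standard.
\item If the $\X_n$ are countably separated and $\Z$ is standard, consistent kernels in $\Pm(\X_0\times\dots\times\X_n)^\Z$, $n\in\N$, are the marginals of a unique kernel in $\Pm(\prod_n\X_n)^\Z$.
\end{enumerate}
\end{Thm}

\subsection{Universally Null Sets}

A subset of a Polish space is \emph{universally null} if it is null for every atomless Borel probability measure. All its subsets are then universally measurable. We write $\cont=2^{\aleph_0}$, and $\kappa=\non$ for the least size of a subset of $[0,1]$ that is not Lebesgue null. Further, $\cov$ is the least number of null sets that cover $[0,1]$, and $\add$ is the least number of null sets with non-null union. We use the following known facts, see \cite{BJ95} and \cite{Fre} 439F.
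\begin{enumerate}[label=(S\arabic*)]
\item Sets of size less than $\kappa$ are universally null. By Grzegorek's theorem \cite{Grz80} there is a universally null subset of $[0,1]$ of size $\kappa$. By Borel isomorphism, every uncountable Borel set contains one.
\item If $\add=\cont$, then $\kappa=\cont$, and for every Borel probability measure $p$ on $[0,1]$ a union of fewer than $\cont$ many $p$-measurable sets is $p$-measurable.
\item The continuum hypothesis implies $\add=\cont$. The random real model satisfies $\non<\cov$. So each is consistent with ZFC, if ZFC is consistent.
\end{enumerate}

The second part of the next lemma is Sierpi\'nski's well-ordering construction.

\begin{Lem}[See Proof~\ref{lem:null:prf}]\label{lem:null}\leavevmode
\begin{enumerate}
\item If $H\ins[0,1]$ is universally null and $D\ins H\times[0,1]$ has universally measurable sections $D_h$, then $D$ is universally measurable.
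\item There are a non-Lebesgue-measurable $M\ins[0,1]$ of size $\kappa$ and a set $\Gamma\ins M\times M$ with the following properties. Every section $\Gamma_s$ is universally null. Moreover, $\Gamma$ meets every universally measurable $G\ins[0,1]^2$ such that $\lambda(G_s)=1$ for all $s\in M$.
\end{enumerate}
\end{Lem}

We fix $M$ and $\Gamma$ for the rest of the paper.

\section{Disintegration of Markov Kernels}
\label{sec:disint}

\subsection{Structural Kernels and Regular Spaces}

By (F4), both cases of (F5) concern structural kernels. That property is all that is needed.

\begin{Prp}[See Proof~\ref{prp:struct:prf}]\label{prp:struct}
Let $\Y$ be countably separated and $\X,\Z$ arbitrary. Every structural $K\in\Pm(\X\times\Y)^\Z$ has a structural conditional.
\end{Prp}

\begin{Def}
A space $\Y$ is \emph{regular} if $(\Omega,\Y,\one)$ is a disintegration triple, where $\one$ is the one-point space.
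\end{Def}

Countably separated spaces are regular by (F5).

\begin{Thm}[Regular spaces, see Proof~\ref{thm:regular:prf}]\label{thm:regular}\leavevmode
\begin{enumerate}
\item If $\Y$ is regular, then $(\X,\Y,\one)$ is a disintegration triple for every $\X$, and every retract of $\Y$ is regular.
\item A quasi-separated space $\Y$ is regular if and only if every $\nu\in\Pm(\Y)$ gives mass one to an event that is countably separated as a subspace.
\item Let $E$ be a Borel equivalence relation on a Polish space $S$. Give $S/E$ the admissible maps $\omega\mapsto[\alpha(\omega)]$, $\alpha\in S^\Omega$. Then $S/E$ is regular if and only if $E$ is smooth, i.e.\ its classes are the non-empty fibres of a real Borel function.
\end{enumerate}
\end{Thm}

In particular $(\Omega,\mathbb{R}/\mathbb{Q},\one)$ is not a disintegration triple, which answers (Q3).

\subsection{Failure of Disintegration with Parameters}

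Let $K\in\Pm(\X)^\Z$ and let $\pi:\X\to\Y$ be quasi-measurable. A \emph{posterior of $K$ along $\pi$ on $\Z_0\ins\Z$} is a kernel $Q\in\Pm(\X)^{\Y\times\Z}$ with
\[ (\id,\pi)_*K(z)=(Q\otimes\pi_*K)(z)\qquad\text{for all }z\in\Z_0. \]
If $(\X,\Y,\Z)$ is a disintegration triple, posteriors exist on all of $\Z$.

\begin{Thm}[Countably separated spaces, see Proof~\ref{thm:zfc:prf}]\label{thm:zfc}
There are patchable countably separated spaces $\X,\Z$, a kernel $K\in\Pm(\X)^\Z$, a quasi-measurable $\pi:\X\to[0,1]$ and $\gamma_0\in\Z^\Omega$ such that $K$ has no posterior along $\pi$ on $\gamma_0(\Omega)$. In particular $(\X,[0,1],\Z)$ is not a disintegration triple.
\end{Thm}

Suppose each of $\X,\Y,\Z$ is assumed to be either standard, countably separated or arbitrary. Theorems~\ref{thm:regular} and \ref{thm:zfc} show that (F5) lists all combinations that guarantee a disintegration triple. Failure also occurs for ordinary function spaces.

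\begin{Thm}[Random sets, see Proof~\ref{thm:tree:prf}]\label{thm:tree}
Let $\Can=\{0,1\}^\N$ and $\Z=\Pm(\two^\Can\times\Can)$. The identity map of $\Z$, viewed as a kernel from $\Z$ to $\two^\Can\times\Can$, has no conditional.
\end{Thm}

\subsection{Independence from ZFC for Sturdy Spaces}

\begin{Thm}[See Proof~\ref{thm:indep:prf}]\label{thm:indep}\leavevmode
\begin{enumerate}
\item If $\add=\cont$, every sturdy countably separated space is standard.
\item If $\non<\cov$, there are a subset $\X\ins[0,1]^3$, a countably separated space $\Z$ and a kernel $K\in\Pm(\X)^\Z$ that has no posterior on $\Z$ along the third coordinate.
\end{enumerate}
Hence the statement ``$(\X,\Y,\Z)$ is a disintegration triple whenever $\X$ and $\Y$ are sturdy and countably separated'' is independent of ZFC, if ZFC is consistent.
\end{Thm}

Part 1 applies to non-measurable subsets of $[0,1]$ too. The embedding that makes such a set a retract of $\Omega$ is not the inclusion map.

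\section{Kolmogorov Extension and Conditional De Finetti Theorems}
\label{sec:exch}

A conditional is only unique up to null sets, and the examples above exploit the need to choose a version for each parameter. Kolmogorov extensions and mixing measures are unique, so this obstacle does not arise for them.

\begin{Prp}[Kolmogorov extension, see Proof~\ref{prp:kol:prf}]\label{prp:kol}
Statement \textup{(F6)} holds for every space $\Z$.
\end{Prp}

This contains both extension theorems for quasi-universal spaces in \cite{For21a} Section 7.7.

For countably separated $\X$ and $\mu=\alpha_*\lambda\in\Pm(\X)$, let $\mu^\N$ be the law of $(\alpha(u_n))_n$ on $\X_\N:=\prod_{n\in\N}\X$, where the $u_n$ are independent and uniform. By (F3) it does not depend on $\alpha$. It is quasi-measurable in $\mu$, because $\alpha$ may carry a parameter.

\begin{Thm}[Conditional de Finetti theorem, see Proof~\ref{thm:definetti:prf}]\label{thm:definetti}
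Let $\X$ be countably separated and $\Z$ arbitrary. A kernel $K\in\Pm(\X_\N)^\Z$ is invariant under finite permutations of the coordinates if and only if there is $\Pi\in\Pm(\Pm(\X))^\Z$ with
\[ K(z)=\int\mu^\N\,\Pi(d\mu|z)\qquad\text{for all }z\in\Z. \]
The kernel $\Pi$ is unique.
\end{Thm}

\begin{Thm}[Failure for random sets, see Proof~\ref{thm:nodefinetti:prf}]\label{thm:nodefinetti}
Let $\X=\Omega\times\two^\Omega$. Some law in $\Pm(\X_\N)$ is invariant under all permutations, although its marginal on $\X\times\X$ is not of the form $\int\mu\otimes\mu\,\Pi(d\mu)$ for any $\Pi\in\Pm(\Pm(\X))$.
\end{Thm}

\section{Causal Models}
\label{sec:causal}

\subsection{Causal Bayesian Networks}

\begin{Def}[See \cite{For21a} Section 8]
A \emph{causal Bayesian network} consists of a finite directed acyclic graph on a disjoint union $J\cup V$, where the \emph{input nodes} in $J$ have no parents, a space $\X_v$ for every node, and a \emph{mechanism} $P_v\in\Pm(\X_v)^{\X_{\Pa(v)}}$ for every \emph{output node} $v\in V$. Here $\X_D:=\prod_{v\in D}\X_v$. Multiplying the mechanisms along a topological order gives the joint kernel $P(X_J,X_V|X_J)$, in which the inputs are copied to the output.

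Let $A,B,C\ins J\cup V$, not necessarily disjoint. We write $A\perp B\mid C$ if every walk from $A$ to $B\cup J$ has an endpoint or a non-collider in $C$, or a collider that is neither in $C$ nor an ancestor of a node of $C$. We write $X_A\Indep X_B\mid X_C$ if there is $Q\in\Pm(\X_A)^{\X_C}$ with
\[ P(X_A,X_B,X_C|X_J)=Q(X_A|X_C)\otimes P(X_B,X_C|X_J). \]
\end{Def}

We say that a network has the \emph{global Markov property at $C$} if for all $A,B\ins J\cup V$:
\[ A\perp B\mid C\quad\implies\quad X_A\Indep X_B\mid X_C. \]

\subsection{The Global Markov Property}

\begin{Thm}[Global Markov property, see Proof~\ref{thm:gmp:prf}]\label{thm:gmp}
A causal Bayesian network over arbitrary quasi-universal spaces has the global Markov property at $C$ in each of the following cases:
\begin{enumerate}
\item $\X_c$ is standard for every $c\in C$.
\item All mechanisms are structural, and $\X_c$ is countably separated for every $c\in C\cap V$.
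\item $J=\emptyset$, and $\X_c$ is countably separated for every $c\in C$.
\end{enumerate}
\end{Thm}

If all output spaces are standard, case 2 applies to every $C$, by (F2) and (F4). This recovers the theorem of \cite{For21a}. Case 1 allows random functions and random mechanisms anywhere outside $C$, including in $A$ and $B$.

\begin{Thm}[Exact criteria, see Proof~\ref{thm:exact:prf}]\label{thm:exact}
Fix a finite family of spaces $(\X_c)_{c\in C}$, and consider all networks that contain the nodes $C$ with these spaces.
\begin{enumerate}
\item They all have the global Markov property at $C$ if and only if $(\X,\X_c,\X_{C\sm\{c\}})$ is a disintegration triple for every $c\in C$ and every space $\X$.
\item All those without inputs have it if and only if $\X_C$ is regular.
\end{enumerate}
\end{Thm}

Theorem~\ref{thm:regular} makes the second criterion explicit for quasi-separated spaces.

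\subsection{Sharpness of the Hypotheses}

The next lemma is the universally measurable counterpart of the privacy equation of \cite{SSSW21}. Their proof uses Borel inseparable sets, and ours uses Grzegorek's theorem.

\begin{Lem}[Privacy equation, see Proof~\ref{lem:privacy:prf}]\label{lem:privacy}
If $U$ is uniform on $\Omega$, the law of the singleton $\{U\}$ in $\Pm(\two^\Omega)$ is $\delta_\emptyset$.
\end{Lem}

Let $\mathbf{3}=\{0,1,*\}$. Let $\oplus$ be addition modulo $2$, extended by $*\oplus t=*$. Consider the network without inputs whose roots are a uniform $U\in\Omega$ and two fair bits $S,T$, and whose other variables $F,G\in\mathbf{3}^\Omega$ and $R\in\mathbf{3}$ are given by
\begin{equation}\label{eq:net}
F(x):=\begin{cases}S,&x=U,\\ *,&x\ne U,\end{cases}\qquad G(x):=F(x)\oplus T,\qquad R:=G(U).
\end{equation}
Its edges are $U\to F\leftarrow S$, $\;F\to G\leftarrow T$ and $G\to R\leftarrow U$. All mechanisms are structural.

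\begin{Thm}[d-separation is unsound for function-valued conditions, see Proof~\ref{thm:unsound:prf}]\label{thm:unsound}
In the network \eqref{eq:net} we have $S\perp T\mid\{F,G,R\}$. The pair $(S,T)$ has a conditional given $(F,G,R)$, under which $S$ is a fair bit and $T=S\oplus R$. The statement $S\Indep T\mid(F,G,R)$ is false.
\end{Thm}

So countable separatedness cannot be dropped from cases 2 and 3 of Theorem~\ref{thm:gmp}. The remaining hypotheses cannot be dropped either.

\begin{Cor}[See Proof~\ref{cor:sharp:prf}]\label{cor:sharp}\leavevmode
\begin{enumerate}
\item The global Markov property fails for a chain of four nodes with countably separated spaces and a single input, valued in $[0,1]$. Thus case 1 fails for countably separated spaces, case 2 fails for general mechanisms, and case 3 fails with one real input.
\item It can fail at a set $C$ all of whose output spaces are standard. Thus case 1 needs its hypothesis also on $C\cap J$.
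\item Whether it holds for all networks with sturdy countably separated output spaces is independent of ZFC, if ZFC is consistent.
\end{enumerate}
\end{Cor}

\section{Discussion}

\subsection{Results}

Graphical reasoning in higher-order models is valid when one conditions on standard variables, whatever the other variables are. Conditioning on functions can create dependences that the graph does not show. Two classification problems remain. We have no intrinsic description of the regular spaces that are not quasi-separated, nor of the families that satisfy the first criterion of Theorem~\ref{thm:exact}.

\subsection{Quasi-Borel Spaces}

The constructions for Theorems~\ref{thm:tree} and \ref{thm:nodefinetti} involve only Borel maps, and their proofs use only measurability of integrals and Fubini's theorem. They therefore apply unchanged to quasi-Borel spaces. The same holds for Theorem~\ref{thm:unsound}, with the privacy equation of \cite{SSSW21} in place of Lemma~\ref{lem:privacy}.

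\begin{thebibliography}{HKSY17}

\bibitem[BJ95]{BJ95} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[BD75]{BD75} D.~Blackwell and L.~E.~Dubins, \emph{On existence and non-existence of proper, regular, conditional distributions}, Ann.\ Probab.\ \textbf{3} (1975), 741--752.

\bibitem[For21a]{For21a} P.~Forr\'e, \emph{Quasi-Measurable Spaces: A Convenient Foundation of Probability Theory}, arXiv:2109.11631. Section numbers refer to the version with this subtitle.

\bibitem[For21b]{For21b} P.~Forr\'e, \emph{Transitional Conditional Independence}, arXiv:2104.11547.

\bibitem[Fre03]{Fre} D.~H.~Fremlin, \emph{Measure Theory}, vol.~4, Torres Fremlin, 2003.

\bibitem[FGH$^+$23]{FGH23} T.~Fritz, T.~Gonda, N.~G.~Houghton-Larsen, A.~Lorenzin, P.~Perrone and D.~Stein, \emph{Dilations and information flow axioms in categorical probability}, Math.\ Structures Comput.\ Sci.\ \textbf{33} (2023). arXiv:2211.02507.

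\bibitem[FK23]{FK23} T.~Fritz and A.~Klingler, \emph{The d-separation criterion in categorical probability}, J.\ Mach.\ Learn.\ Res.\ \textbf{24} (2023), no.~46, 1--49. arXiv:2207.05740.

\bibitem[Grz80]{Grz80} E.~Grzegorek, \emph{Solution of a problem of Banach on $\sigma$-fields without continuous measures}, Bull.\ Acad.\ Polon.\ Sci.\ S\'er.\ Sci.\ Math.\ \textbf{28} (1980), 7--10.

\bibitem[HKL90]{HKL90} L.~A.~Harrington, A.~S.~Kechris and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J.\ Amer.\ Math.\ Soc.\ \textbf{3} (1990), 903--928.

\bibitem[HLP14]{HLP14} J.~Henson, R.~Lal and M.~F.~Pusey, \emph{Theory-independent limits on correlations from generalised Bayesian networks}, New J.\ Phys.\ \textbf{16} (2014), 113043. arXiv:1405.2572.

\bibitem[HKSY17]{HKSY17} C.~Heunen, O.~Kammar, S.~Staton and H.~Yang, \emph{A convenient category for higher-order probability theory}, LICS 2017. arXiv:1701.02547.

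\bibitem[Kal05]{Kal05} O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem[LDLL90]{LDLL90} S.~L.~Lauritzen, A.~P.~Dawid, B.~N.~Larsen and H.-G.~Leimer, \emph{Independence properties of directed Markov fields}, Networks \textbf{20} (1990), 491--505.

\bibitem[SSSW21]{SSSW21} M.~Sabok, S.~Staton, D.~Stein and M.~Wolman, \emph{Probabilistic programming semantics for name generation}, Proc.\ ACM Program.\ Lang.\ \textbf{5} (2021), POPL, Article 11. arXiv:2007.08638.

\end{thebibliography}

\appendix

\section{Appendix - Universally Null Sets}

\begin{Prf}{Lemma}{lem:null}
1.) Let $q$ be a Borel probability measure on the square, and let $H_0$ be the countable set of atoms of its first marginal. The atomless part of that marginal vanishes on $H$, so $(H\sm H_0)\times[0,1]$ is $q$-null. The rest of $D$ is a countable union of universally measurable sets $\{h\}\times D_h$.

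2.) Split a non-null set of size $\kappa$ along a Bernstein set and its complement. One of the two pieces is non-null; call it $M$. It has size $\kappa$ and inner measure zero, so it is not measurable. Well-order $M$ by $\preceq$ in order type $\kappa$, and put
\[ \Gamma:=\{(s,y)\in M\times M: y\preceq s\}. \]
Each $\Gamma_s$ has size less than $\kappa$, so it is universally null by (S1). By Fubini's theorem $M\times M$ is not null. It is the union of $\Gamma$ and its transpose, so $\Gamma$ is not null either.

Given $G$, the set $S:=\{s:\lambda(G_s)=1\}$ is Lebesgue measurable and contains $M$. The set $(S\times[0,1])\sm G$ is null, so it does not contain $\Gamma$. Hence $\Gamma$ meets $G$.
\end{Prf}

\section{Appendix - Disintegration of Markov Kernels}

\begin{Prf}{Proposition}{prp:struct}
Let $K(z)$ be the law of $(f(z,u),g(z,u))$ for uniform $u$, with $f,g$ quasi-measurable. Let $\tilde K(z)\in\Pm(\Omega\times\Y)$ be the law of $(u,g(z,u))$. By (F5), $\tilde K$ has a conditional $\tilde Q$. By (F4), $\tilde Q(y,z)=h(y,z,\cdot)_*\lambda$ for a quasi-measurable $h$. Push the factorization of $\tilde K(z)$ forward along $(u,y)\mapsto(f(z,u),y)$. This shows that the structural kernel $Q(y,z):=f(z,h(y,z,\cdot))_*\lambda$ is a conditional of $K$.
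\end{Prf}

\begin{Prf}{Theorem}{thm:regular}
1.) Let $(\alpha,\beta)_*\lambda\in\Pm(\X\times\Y)$. If $Q$ is a conditional of $(\id,\beta)_*\lambda$, then $\alpha_*Q$ is a conditional of $(\alpha,\beta)_*\lambda$.

Now let $j:\Y'\to\Y$ and $r:\Y\to\Y'$ be quasi-measurable with $r\circ j=\id$, and let $\mu\in\Pm(\Omega\times\Y')$. Take a conditional $Q$ of $(\id\times j)_*\mu$. Pushing forward along $\id\times r$ shows that $Q\circ j$ is a conditional of $\mu$.

2.) Let $\Y$ be regular, $\nu=\beta_*\lambda$, and let $Q$ be a conditional of $(\id,\beta)_*\lambda$. As $\Y$ is quasi-separated, $D:=\{(\omega,y):\beta(\omega)=y\}$ is an event, and it has probability one. So $\Y_0:=\{y:Q(D^y|y)=1\}$ is an event with $\nu(\Y_0)=1$. The sets $D^y$ are pairwise disjoint, so $Q:\Y\to\Pm(\Omega)$ is injective on $\Y_0$. By (F3), $\Y_0$ is countably separated.

Conversely, let $\mu=(\alpha,\beta)_*\lambda\in\Pm(\Omega\times\Y)$, and let $\Y_0$ be a countably separated event with $\beta_*\lambda(\Y_0)=1$. For $\gamma\in\Y^\Omega$ whose range meets $\Y_0$, let $\Phi_\gamma:\Omega\to\gamma^{-1}(\Y_0)$ be the identity on $\gamma^{-1}(\Y_0)$ and constant elsewhere. Then $\gamma\circ\Phi_\gamma$ is admissible in $\Y_0$. In particular $\mu$ is the image of the law of $(\alpha,\beta\circ\Phi_\beta)$ on $\Omega\times\Y_0$, which has a conditional $Q_0$ by (F5). Extend $Q_0$ to a map $Q$ on $\Y$ by a constant. For $\gamma$ as above, $Q\circ\gamma$ equals $Q_0\circ\gamma\circ\Phi_\gamma$ on $\gamma^{-1}(\Y_0)$ and is constant elsewhere. For all other $\gamma\in\Y^\Omega$ it is constant. Since $\Pm(\Omega)$ is sturdy, $Q$ is quasi-measurable, and it is a conditional of $\mu$.

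3.) The space $S/E$ is quasi-separated because $E$ is Borel. If $E$ is smooth, $S/E$ is countably separated by (F3), hence regular.

Suppose that $E$ is not smooth. By \cite{HKL90} Thm.\ 1.1 there is a continuous $f:\{0,1\}^\N\to S$ such that $f(x)\,E\,f(x')$ if and only if $x$ and $x'$ differ in finitely many places. Let $\nu$ be the law of $[f(x)]$ under fair coin tossing. It vanishes on points, and by Kolmogorov's zero-one law it takes only the values $0$ and $1$. If $S/E$ were regular, take $Q$ and $\Y_0$ as in the first half of 2. Then $Q_*\nu$ is a zero-one measure on a Polish space, so it is a point mass. As $Q$ is injective on $\Y_0$, $\nu$ gives mass one to a point, a contradiction.
\end{Prf}

\begin{Prf}{Theorem}{thm:zfc}
\emph{The spaces.} Let $\X:=M\times[0,1]^2$, with points $(i,s,y)$. Call $\alpha:\Omega\to\X$ admissible if it is universally measurable as a map to $[0,1]^3$ and its range meets $\{i\}\times\Gamma$ for only countably many $i$.

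Let $\Z:=M\times[0,1]$. Call $\gamma=(\gamma_1,\gamma_2):\Omega\to\Z$ admissible if it is universally measurable and, for some countable $I\ins M$, the set
\[ D(\gamma,I):=\{(\omega,y):\gamma_1(\omega)\notin I,\ (\gamma_2(\omega),y)\in\Gamma\} \]
is universally measurable. This property persists when $I$ is enlarged to a bigger countable set.

Both classes of maps contain the constants, and both are closed under precomposition with universally measurable maps and under countable gluing. The spaces are countably separated by (F3). Put $\pi(i,s,y):=y$.

For each $i\in M$ the map $s\mapsto(i,s)$ is admissible in $\Z$, with $I=\{i\}$. Next, by (S1) take a universally null $H\ins\Omega$ of size $\kappa$. Let $\gamma_0$ map $H$ bijectively onto $M\times M$ and take a constant value $(i_0,s_0)\in M\times M$ off $H$. Then $\gamma_0$ is universally measurable. So is $D(\gamma_0,\{i_0\})\ins H\times[0,1]$, by Lemma~\ref{lem:null}. Hence $\gamma_0$ is admissible, with range $M\times M$.

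\emph{The kernel.} Let $K(z)$ be the law of the admissible map $y\mapsto(z,y)$. To check quasi-measurability, take $\gamma\in\Z^\Omega$ with its set $D=D(\gamma,I)$, and fix $x_*\in\X$. Put $f(\omega,y):=(\gamma(\omega),y)$ off $D$ and $f:=x_*$ on $D$. Then $f$ is universally measurable. Apart from $x_*$, its range meets $\{i\}\times\Gamma$ only for $i\in I$. So $f$ is quasi-measurable into $\X$. Each $D_\omega$ is null, so $f(\omega,\cdot)_*\lambda=K(\gamma(\omega))$. Thus $K\in\Pm(\X)^\Z$, and $\pi_*K(z)=\lambda$ for all $z$.

\emph{No posterior.} Suppose that $Q$ is a posterior on $M\times M$. The set $\{(x,y,z):x=(z,y)\}$ is an event of $\X\times[0,1]\times\Z$. By (F1),
\[ G:=\{(z,y): Q(\{(z,y)\}|y,z)=1\} \]
is an event of $\Z\times[0,1]$. The posterior equation, applied to the event $\{(x,y):x=(z,y)\}$, gives $\lambda(G_z)=1$ for all $z\in M\times M$.

Fix $i\in M$. As $s\mapsto(i,s)$ is admissible, $G_i:=\{(s,y):(i,s,y)\in G\}$ is universally measurable. By Lemma~\ref{lem:null} it contains a point $(s_i,y_i)\in\Gamma$.

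By (F4) we can write $Q(y,\gamma_0(\omega))=g(y,\omega,\cdot)_*\lambda$ with $g:[0,1]^3\to\X$ quasi-measurable. Since $[0,1]^3\cong\Omega$, the range of $g$ is the range of an admissible map. Now $(i,s_i)\in\gamma_0(\Omega)$, and $Q(y_i,(i,s_i))$ gives mass one to $(i,s_i,y_i)$. So the range of $g$ contains $(i,s_i,y_i)\in\{i\}\times\Gamma$ for every $i$ in the uncountable set $M$. This contradicts the definition of $\X^\Omega$.
\end{Prf}

\begin{Prf}{Theorem}{thm:tree}
Let $\mathcal{W}$ be the space of all $\{0,1\}$-valued functions on finite binary strings. Give $\mathcal{W}$ and $\Can$ their fair coin tossing measures. For $w\in\mathcal{W}$ and $y\in\Can$, let $w[y]:=(w(y|n))_{n\in\N}\in\Can$, where $y|n$ is the prefix of length $n$. Define the countable set
\[ S(w,y):=\{x\in\Can: x\text{ and }w[y]\text{ differ in finitely many places}\}. \]
The relation $x\in S(w,y)$ is Borel, so $S:\mathcal{W}\times\Can\to\two^\Can$ is quasi-measurable. Let $K(w)\in\Z$ be the law of $(S(w,y),y)$ for random $y$. Then $K:\mathcal{W}\to\Z$ is quasi-measurable.

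Suppose that $Q$ is a conditional of the identity of $\Z$. By (F1),
\[ \varphi(w,y,x):=Q(\{S:x\in S\}\,|\,y,K(w)) \]
is universally measurable. Let $w,y,x$ be independent. For fixed $w$ the event $\{(S,y):w[y]\in S\}$ has $K(w)$-probability one, which gives the first of the identities
\[ \mathbb{E}\,\varphi(w,y,w[y])=1,\qquad \mathbb{E}\,\varphi(w,y,x)=\mathbb{P}(x\in S(w,y))=0. \]
The second follows by applying the factorization to $\{(S,y):x\in S\}$ for fixed $w,x$, and then using that $S(w,y)$ is countable.

Obtain $w'$ from $w$ by setting $w'(y|n):=x_n$ for all $n$. Then $(w',y)$ has the same law as $(w,y)$, and $w'[y]=x$. Every $y'\neq y$ shares only finitely many prefixes with $y$, so $S(w',y')=S(w,y')$. Therefore $K(w')=K(w)$, and
\[ \varphi(w,y,x)=\varphi(w',y,w'[y]). \]
Taking expectations gives $0=1$.
\end{Prf}

\begin{Prf}{Theorem}{thm:indep}
1.) Let $\X$ be sturdy, with an injective quasi-measurable $\iota:\X\to[0,1]$. By (F3) we can list $\Pm(\X)$ as $(m_\xi)_{\xi<\cont}$, allowing repetitions.

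For each $\xi$ there are a Borel set $B_\xi\ins[0,1]$ and $\beta_\xi\in\X^\Omega$ with
\[ \iota_*m_\xi(B_\xi)=1,\qquad \iota(\beta_\xi(t))=t\quad\text{for }t\in B_\xi. \]
Indeed, write $m_\xi=\alpha_*\lambda$. By Lusin's theorem $\iota\circ\alpha$ is continuous on each of countably many compact sets $F_n$ whose union is conull. Let $B_\xi$ be the union of their images. For $t\in B_\xi$, take the least $n$ with $t\in\iota\alpha(F_n)$, and let $\sigma(t)$ be the least preimage of $t$ in $F_n$. Put $\sigma:=0$ elsewhere. Then $\sigma$ is Borel, and $\beta_\xi:=\alpha\circ\sigma$ is as required.

Since every Dirac measure is listed, $\rho(x):=\min\{\xi:\iota(x)\in B_\xi\}$ is defined for all $x\in\X$. By (S1) and (S2) there is a universally null set $H=\{h_\xi:\xi<\cont\}\ins[0,1]$ with distinct $h_\xi$. Define $j:\X\to[0,1]^2$ and $r:[0,1]^2\to\X$ by
\[ j(x):=(h_{\rho(x)},\iota(x)),\qquad r(h_\xi,t):=\beta_\xi(t), \]
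with $r$ constant off $H\times[0,1]$. Then $r\circ j=\id$. By Lemma~\ref{lem:null} the preimage under $r$ of any event is universally measurable. So $r$ is quasi-measurable, because $\X$ is sturdy.

For $j$, take $\alpha\in\X^\Omega$ and a probability measure $p$ on $\Omega$. Each level set
\[ \{\rho\circ\alpha=\eta\}=(\iota\alpha)^{-1}(B_\eta)\sm\bigcup_{\eta'<\eta}(\iota\alpha)^{-1}(B_{\eta'}) \]
is $p$-measurable by (S2). We have $\alpha_*p=m_\xi$ for some $\xi$, so $\rho\circ\alpha\le\xi$ holds $p$-almost everywhere. Hence every union of level sets is, up to a null set, a union of fewer than $\cont$ of them, and is $p$-measurable. This shows that $j\circ\alpha$ is universally measurable. So $\X$ is a retract of $[0,1]^2\cong\Omega$.

2.) Split $[0,1]$ into two Bernstein sets. As $\kappa<\cov$, one of them cannot be covered by $\kappa$ null sets; call it $I$. It has inner measure zero. Put
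\[ \X:=\{(i,s,y)\in[0,1]^3: i\in I\text{ or }(s,y)\notin\Gamma\},\qquad \Z:=(I\times[0,1])\cup([0,1]\times M). \]
The admissible maps of $\Z$ are the universally measurable maps with range in a single line $\{i\}\times[0,1]$, $i\in I$, or in a single line $[0,1]\times\{s\}$, $s\in M$. Then $\Z$ is countably separated.

Fix $x_*\in\X$. Let $K(i,s)$ be the law of the map that sends $y\notin\Gamma_s$ to $(i,s,y)$ and $y\in\Gamma_s$ to $x_*$. For fixed $s$ this map is jointly universally measurable in $(i,y)$. For fixed $i\in I$ the same laws are produced by the Borel map $(s,y)\mapsto(i,s,y)\in\X$, since each $\Gamma_s$ is null. So $K\in\Pm(\X)^\Z$.

Suppose that $Q$ is a posterior on $\Z$ along the third coordinate. As in Proof~\ref{thm:zfc:prf},
\[ G:=\{(z,y)\in(\Z\times[0,1])\cap\X: Q(\{(z,y)\}|y,z)=1\} \]
is an event of $\Z\times[0,1]$ with $\lambda(G_z)=1$ for every $z$. For $(s,y)\in\Gamma$ we have $s\in M$, so the set $\{i\in[0,1]:(i,s,y)\in G\}$ is universally measurable. It lies in $I$, because $G\ins\X$. Hence it is null. There are at most $\kappa$ such sets, so some $i\in I$ avoids all of them. Then $G_i\ins[0,1]^2$ is universally measurable, has conull sections and misses $\Gamma$. This contradicts Lemma~\ref{lem:null}.

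The independence statement follows from 1., 2., (F5) and (S3).
\end{Prf}

\section{Appendix - Kolmogorov Extension and De Finetti Theorems}

\begin{Prf}{Proposition}{prp:kol}
For each $z$, (F6) with parameter space $\one$ gives a unique extension $K(z)$. For $\gamma\in\Z^\Omega$, apply (F6) with parameter space $\Omega$ to the given kernels composed with $\gamma$. By pointwise uniqueness the resulting kernel equals $K\circ\gamma$. So $K$ is quasi-measurable.
\end{Prf}

\begin{Prf}{Theorem}{thm:definetti}
Fix an injective quasi-measurable $\iota:\X\to[0,1]$, and let $\iota^\N$ apply it to every coordinate. By (F3), a law in $\Pm(\X_\N)$ is determined by its image under $\iota^\N$. It follows that every mixture of the stated form is permutation invariant.

We use the classical de Finetti theorem, see \cite{Kal05} Chapter 1. For an exchangeable sequence in $[0,1]$, the empirical measures converge weakly almost surely. Given their limit, the sequence is i.i.d.\ with that law. The law of the limit is the unique mixing measure.

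\emph{Uniqueness.} The image of $\Pi(z)$ under $\iota_*:\Pm(\X)\to\Pm([0,1])$ must be the mixing measure of $\iota^\N_*K(z)$. The map $\iota_*$ is itself injective and quasi-measurable into a Polish space. By (F3), applied to $\Pm(\X)$, this image determines $\Pi(z)$.

\emph{Existence for standard $\Z$.} Let $\ell(x)$ be the weak limit of the empirical measures of $(\iota(x_n))_n$, or $\delta_0$ if there is none. Then $\ell:\X_\N\to\Pm([0,1])$ is quasi-measurable. Put $\Lambda(z):=\ell_*K(z)$. By (F5) the joint kernel of $(x_0,\ell(x))$ has a conditional $Q\in\Pm(\X)^{\Pm([0,1])\times\Z}$. For fixed $z$, both $m\mapsto\iota_*Q(m,z)$ and $m\mapsto m$ are conditional distributions of $\iota(x_0)$ given $\ell=m$. So they agree $\Lambda(z)$-almost everywhere. Define
\[ \Pi(z):=Q(\cdot,z)_*\Lambda(z)\in\Pm(\Pm(\X)), \]
which is quasi-measurable in $z$ by (F1). Then
\[ \iota^\N_*\int\mu^\N\,\Pi(d\mu|z)=\int m^\N\,\Lambda(dm|z)=\iota^\N_*K(z). \]
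Both $K(z)$ and the mixture lie in $\Pm(\X_\N)$, so they are equal.

\emph{Existence for arbitrary $\Z$.} The case $\Z=\one$ defines $\Pi(z)$ for every $z$. For $\gamma\in\Z^\Omega$, the case $\Z=\Omega$ gives a quasi-measurable mixing kernel for $K\circ\gamma$. By uniqueness it equals $\Pi\circ\gamma$. So $\Pi$ is quasi-measurable.
\end{Prf}

\begin{Prf}{Theorem}{thm:nodefinetti}
Let $u_0,u_1,\dots$ be independent and uniform, $S:=\{u_n:n\in\N\}$ and $x_n:=(u_n,S)$. The relation $t\in S$ is Borel in $(t,(u_n)_n)$, so the law of $(x_n)_n$ lies in $\Pm(\X_\N)$. Permuting the $u_n$ fixes $S$, so this law is permutation invariant.

Suppose that $(x_0,x_1)$ has law $\int\mu\otimes\mu\,\Pi(d\mu)$. For an interval $A$, the function $\mu\mapsto\mu(A\times\two^\Omega)$ has mean $\lambda(A)$ and second moment $\lambda(A)^2$ under $\Pi$. So it is almost surely constant. Using rational intervals we see that $\Pi$-almost every $\mu$ has first marginal $\lambda$.

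Evaluation is quasi-measurable, so $D:=\{((u,S),(u',S')):u'\in S\}$ is an event of $\X\times\X$. It always contains $(x_0,x_1)$. But
\[ \int(\mu\otimes\mu)(D)\,\Pi(d\mu)=\iint\lambda(S)\,\mu(d(u,S))\,\Pi(d\mu)=0, \]
because $\int\mu\,\Pi(d\mu)$ is the law of $x_0$, whose second component is countable. This is a contradiction.
\end{Prf}

\section{Appendix - Causal Models}

\begin{Prf}{Theorem}{thm:gmp}
Assume $A\perp B\mid C$.

\emph{Splitting the graph.} Let $N$ consist of $A\cup B\cup C\cup J$ and all ancestors of these nodes. The other nodes can be placed last in a topological order and integrated out, so we discard them. The \emph{moral graph} on $N$ joins two nodes if they are adjacent or have a common child in $N$.

The sets $A\sm C$ and $(B\cup J)\sm C$ are disjoint, since a trivial walk outside $C$ is not blocked. For disjoint sets, d-separation is equivalent to separation in the moral graph of the ancestral set, see \cite{LDLL90}. So $C$ separates these two sets in the moral graph on $N$.

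Let $L$ be the union of those connected components of the moral graph with $C$ removed that meet $A$. Put $R:=N\sm(L\cup C)$. Then
\[ A\ins L\cup C,\qquad B\cup J\ins R\cup C. \]
Each set $\{v\}\cup\Pa(v)$ is complete in the moral graph, so it does not meet both $L$ and $R$.

\emph{The filter.} List $N\cap V$ in a topological order $v_1,\dots,v_n$. Let $L_k,R_k,C_k$ be the intersections of $L,R,C$ with $J\cup\{v_1,\dots,v_k\}$. Write $l,r,c$ for the values of the corresponding variables, and $t$ for the input. Let $P_k(dl,dr,dc|t)$ be their joint kernel and $m_k(dr,dc|t)$ its marginal. We construct kernels $Q_k\in\Pm(\X_{L_k})^{\X_{C_k}}$ with
\begin{equation}\label{eq:filter}
P_k(dl,dr,dc|t)=Q_k(dl|c)\,m_k(dr,dc|t).
\end{equation}
For $k=0$ this is trivial, as $L_0=\emptyset$. Let $v=v_{k+1}$, with value $x$. There are three possibilities.
\begin{enumerate}[label=(\alph*)]
\item $v\in L$. Then $\Pa(v)\ins L_k\cup C_k$. Put $Q_{k+1}(dl,dx|c):=P_v(dx|l,c)\,Q_k(dl|c)$.
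\item $v\notin L$, and $v$ has no parent in $L$. By Fubini's theorem $P_v(dx|r,c)$ commutes with $Q_k(dl|c)$. So $Q_{k+1}:=Q_k$ works, ignoring $x$ if $v\in C$.
\item $v\notin L$, and $v$ has a parent in $L$. Then $v\in C\cap V$ and $\Pa(v)\ins L_k\cup C_k$. Put $K(dl,dx|c):=P_v(dx|l,c)\,Q_k(dl|c)$, with marginal $K'(dx|c)$. Then $P_{k+1}=K\otimes m_k$ and $m_{k+1}=K'\otimes m_k$. So we need a kernel $Q_{k+1}(dl|x,c)$ with
\begin{equation}\label{eq:update}
K\otimes m_k=Q_{k+1}\otimes K'\otimes m_k.
\end{equation}
Any conditional of $K$ satisfies this equation.
\end{enumerate}
Only (c) needs a hypothesis, and we now solve \eqref{eq:update} in each case of the theorem.

\emph{Case 1.} The spaces $\X_v$ and $\X_{C_k}$ are standard. So $K$ has a conditional by (F5), whatever $\X_{L_k}$ is.

\emph{Case 2.} We choose all $Q_k$ structural. Steps (a) and (b) preserve this property. In step (c), $K$ is then structural, and it has a structural conditional by Proposition~\ref{prp:struct}.

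\emph{Case 3.} We only use that $J=\emptyset$ and that $\X_C$ is regular. Its retracts $\X_{C_k}$ and $\X_{C_{k+1}}$ are then regular by Theorem~\ref{thm:regular}. Let $\nu(dc)$ be the $\X_{C_k}$-marginal of $m_k$. The same theorem gives kernels $T(dr|c)$ and $Q_{k+1}(dl|x,c)$ with
\[ m_k=T\otimes\nu,\qquad K\otimes\nu=Q_{k+1}\otimes K'\otimes\nu. \]
For a bounded measurable $f(l,x,r,c)$ put $\bar f(l,x,c):=\int f(l,x,r,c)\,T(dr|c)$. By Fubini's theorem,
\begin{align*}
\int f\,d(K\otimes m_k)&=\int\bar f\,d(K\otimes\nu)\\
&=\int\bar f\,d(Q_{k+1}\otimes K'\otimes\nu)=\int f\,d(Q_{k+1}\otimes K'\otimes m_k).
\end{align*}
This is \eqref{eq:update}.

\emph{Conclusion.} The variable $X_A$ is a projection of $(X_L,X_C)$, and $(X_B,X_C)$ is a quasi-measurable function of $(X_R,X_C)$. Let $Q(c)$ be the image of $Q_n(c)$ under $l\mapsto(l,c)_A$. Then $Q\in\Pm(\X_A)^{\X_C}$ by (F1). Pushing \eqref{eq:filter} forward, for $k=n$, gives
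\[ P(X_A,X_B,X_C|X_J)=Q(X_A|X_C)\otimes P(X_B,X_C|X_J). \]
So $X_A\Indep X_B\mid X_C$.
\end{Prf}

\begin{Prf}{Theorem}{thm:exact}
1.) For sufficiency, follow Proof~\ref{thm:gmp:prf}. In step (c), regard $K$ as a kernel on $\X_{C\sm\{v\}}$ that ignores the extra coordinates. Take a conditional and fix those coordinates at arbitrary values. The result is a conditional of $K$.

For necessity, let $K$ be a kernel from $\X_{C\sm\{c\}}$ to $\X\times\X_c$. Form the network with inputs $C\sm\{c\}$, a child $a$ of all inputs with space $\X\times\X_c$ and mechanism $K$, and the child $c$ of $a$ given by the projection. Then $\{a\}\perp\emptyset\mid C$, since $J\ins C$. The kernel provided by the global Markov property, projected to $\X$, is a conditional of $K$.

2.) Sufficiency was shown in case 3 of Proof~\ref{thm:gmp:prf}. For necessity, let $(\alpha,\beta)_*\lambda\in\Pm(\Omega\times\X_C)$. Form the network with a uniform root $a$ and children $X_c=\beta_c(X_a)$ for $c\in C$. Then $\{a\}\perp\emptyset\mid C$ holds vacuously. If $Q$ witnesses the conditional independence, $\alpha_*Q$ is a conditional of $(\alpha,\beta)_*\lambda$.
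\end{Prf}

\begin{Prf}{Lemma}{lem:privacy}
Let $D$ be an event of $\two^\Omega$ with $\emptyset\notin D$. It suffices to show that the universally measurable set $E:=\{u:\{u\}\in D\}$ is null.

Suppose not. Then $E$ contains an uncountable Borel set. By (S1) it contains a universally null set $H$ of size $\kappa$. Choose a bijection $h:M\to H$, and define $\alpha:\Omega\to\two^\Omega$ by $\alpha(\omega):=\{h(\omega)\}$ for $\omega\in M$ and $\alpha(\omega):=\emptyset$ otherwise. The set $\{(u,\omega):u\in\alpha(\omega)\}$ lies in $H\times\Omega$, and its sections over $H$ are singletons. By Lemma~\ref{lem:null} it is universally measurable, so $\alpha$ is admissible. But $\alpha^{-1}(D)=M$ is not measurable, a contradiction.
\end{Prf}

\begin{Prf}{Theorem}{thm:unsound}
A walk from $S$ first reaches $T$ through $F\to G\leftarrow T$ or through $R\leftarrow G\leftarrow T$. In the first case $F$ is a non-collider, and in the second case $G$ is. So $S\perp T\mid\{F,G,R\}$.

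For $A\in\two^\Omega$ and a bit $s$, let $e(A,s)\in\mathbf{3}^\Omega$ equal $s$ on $A$ and $*$ elsewhere. The map $e$ is quasi-measurable, and pointwise
\[ (S,T,F,G,R)=\bigl(S,\;T,\;e(\{U\},S),\;e(\{U\},S\oplus T),\;S\oplus T\bigr). \]
The singleton $\{U\}$ is independent of $(S,T)$. By Lemma~\ref{lem:privacy} we may replace it by $\emptyset$ without changing the law. So $(S,T,F,G,R)$ has the same law as
\[ (S,\;T,\;\bar{*},\;\bar{*},\;S\oplus T), \]
where $\bar{*}$ is the constant function. This gives the stated conditional, defined arbitrarily for $R=*$.

Suppose that a kernel $Q(S|F,G,R)$ witnessed $S\Indep T\mid(F,G,R)$. Since $T$ and $R$ are independent fair bits, we would get
\[ 1=\mathbb{P}(S=T\oplus R)=\frac14\sum_{t,r\in\{0,1\}}Q(\{t\oplus r\}\,|\,\bar{*},\bar{*},r)=\frac12, \]
a contradiction.
\end{Prf}

\begin{Prf}{Corollary}{cor:sharp}
Given $K\in\Pm(\X)^\Z$ and a quasi-measurable $\pi:\X\to\Y$, form the chain $z\to x\to y$ with input $z$ and mechanisms $K$ and $\delta_\pi$. Put $C:=\{z,y\}$. Then $\{x\}\perp\emptyset\mid C$, and a kernel witnessing the corresponding conditional independence is a posterior of $K$ along $\pi$ on $\Z$.

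1.) Take the data of Theorem~\ref{thm:zfc}. Make $z$ an output with mechanism $\delta_{\gamma_0}$ and a new input parent $t$ with space $\Omega$. A walk from $x$ first reaches $t$ through the non-collider $z$, so the separation still holds. A witnessing kernel would be a posterior on $\gamma_0(\Omega)$, which does not exist.

2.) Take $\X=\two^\Can\times\Can$, the projection $\pi$ to $\Can$, $\Z=\Pm(\X)$ and $K=\id$. The only output space in $C$ is the standard space $\Can$. A posterior, projected to $\two^\Can$, would contradict Theorem~\ref{thm:tree}.

3.) If $\add=\cont$, all such output spaces are standard by Theorem~\ref{thm:indep}, and case 2 of Theorem~\ref{thm:gmp} applies. If $\non<\cov$, the chain built from the second part of Theorem~\ref{thm:indep} is a counterexample. Now use (S3).
\end{Prf}

\end{document}
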